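\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\rk}{{\rm rank}}
\newcommand{\pr}{{\rm pr}}

\title[The minimal number of singular fibres]
{The minimal number of singular fibres of semi-stable families
of manifolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

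\begin{document}
\begin{abstract}
We determine in every dimension $n$ the minimal number of singular
fibres of a non-isotrivial semi-stable family of $n$-folds of general
type over the projective line. For curves it is five, by a theorem of
Tan. We show that it is four for surfaces and three for all $n\geq 3$.
The main step is the construction of a semi-stable pencil of minimal
threefolds of general type with three singular fibres.
\end{abstract}
\maketitle

\section*{Introduction}
\renewcommand{\thethm}{\arabic{thm}}
\renewcommand{\theequation}{\arabic{equation}}

Let $X$ be a complex projective manifold of dimension $n+1$ and let
$f:X\to Y=\BP^1$ be a surjective morphism with connected fibres. We
write $F$ for a general fibre and $S\subset Y$ for the set of points
whose fibre is singular. The family is called semi-stable if all its
fibres are reduced normal crossing divisors. It is called isotrivial if
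it becomes birational to a product over some finite covering of $Y$.
We ask how small $\#S$ can be for a semi-stable family which is not
isotrivial.

For $n=1$ this is a question of Szpiro, and the answer is known.
Beauville \cite{Bea} proved that $\#S\geq 4$, which is optimal for
elliptic curves. Tan \cite{Tan} proved that $\#S\geq 5$ if the genus is
at least two, which is optimal as well. Semi-stability is essential
here, since without it three singular fibres occur in every genus
\cite{Bea}.

In higher dimensions one has $\#S\geq 3$, with or without
semi-stability, whenever $F$ is of general type or has a minimal model
with semi-ample canonical sheaf (\cite{VZ1}, see also \cite{Kov}).
Viehweg and Zuo discuss in the introduction of \cite{VZ2} whether
semi-stability forces more. They describe a family of Kummer surfaces
which they expect to have a semi-stable model with three singular
fibres. They also show that for odd $n$ a local subsystem with maximal
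Griffiths--Yukawa coupling forces $\#S$ to be even, but they leave open
whether the bound three can be improved for odd $n\geq 3$. Stronger
bounds were found by Lu, Tan and Zuo \cite{LTZ} under assumptions on
the Kodaira dimension of the total space.

For fibres of general type we give the complete answer.

\begin{theorem}\label{in.1}
Among all non-isotrivial semi-stable families $f:X\to\BP^1$ of
$n$-folds of general type, the minimum of $\#S$ is the smallest integer
larger than $2+\frac{2}{n}$. So it is
$$
5\ \mbox{ for }\ n=1,\qquad 4\ \mbox{ for }\ n=2,\qquad
3\ \mbox{ for all }\ n\geq 3.
$$
In each dimension it is attained by a family whose smooth fibres have a
semi-ample canonical sheaf.
\end{theorem}

In particular, for $n\geq 3$ neither semi-stability nor the parity of
$n$ allows to improve the bound of \cite{VZ1}, even for minimal
manifolds of general type. The family responsible for this can be
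written down in one line.

\begin{theorem}\label{in.2}
Let $\varphi(w)=w^2+w^{-2}$. On a suitable blowing up $X$ of
$(\BP^1)^4$ the cross ratio
\begin{equation}\label{eqin.1}
t=\frac{\big(\varphi(w_1)-\varphi(w_2)\big)
\big(\varphi(w_3)-\varphi(w_4)\big)}
{\big(\varphi(w_1)-\varphi(w_3)\big)
\big(\varphi(w_2)-\varphi(w_4)\big)}
\end{equation}
defines a non-isotrivial semi-stable family $f:X\to\BP^1$ with
$S=\{0,1,\infty\}$. The canonical sheaf of each smooth fibre $F$ is
generated by global sections, and
$$
K_F^3=576,\qquad p_g(F)=36,\qquad
f_*\omega_{X/\BP^1}=\sO_{\BP^1}(1)^{\oplus 36}.
$$
\end{theorem}

Two properties of $\varphi$ are used. It has only three branch points,
so four distinct values $\varphi(w_i)$ cannot all be critical. This
rules out further singular fibres. And its ramification is simple, so
near each point the three special members of the pencil form a
reflection arrangement built from the types $A$ and $D$. This makes
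them semi-stable. One of the exceptional divisors of $X$ is a family of
the kind expected in \cite{VZ2}.

\begin{addendum}\label{in.3}
The manifold $X$ in Theorem \ref{in.2} contains a divisor $E$ such that
$f|_E$ is a non-isotrivial semi-stable family of $K3$ surfaces with
three singular fibres.
\end{addendum}

For surfaces of positive Kodaira dimension this is impossible. The
following bound contains the ones of Beauville and Tan.

\begin{proposition}\label{in.4}
Let $f:X\to\BP^1$ be a non-isotrivial semi-stable family of $n$-folds,
with $n\leq 2$ and $\kappa(F)\geq 0$. Then $\#S\geq 2+\frac{2}{n}$, and
the inequality is strict if $\kappa(F)>0$.
\end{proposition}

The proof combines the minimal model theory of threefolds with the
strict Arakelov inequality of Hu, L\"u and Zuo \cite{HLZ}. That
inequality removes the birationality assumption from the ones in
\cite{VZ2} and \cite{LYZ}. The constructions of the families do not
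depend on it.

One can also ask the total space to be of general type. Then
$\#S>2+\frac{4}{n}$, as shown in \cite{LTZ} for minimal fibres. Our
families show that this bound is optimal, with one possible exception.

\begin{theorem}\label{in.5}
Let $n\geq 2$ and $n\neq 5$. Among all non-isotrivial semi-stable
families $f:X\to\BP^1$ of $n$-folds with $X$ of general type, the
minimum of $\#S$ is the smallest integer larger than $2+\frac{4}{n}$.
So it is five for $n=2$, four for $n=3$ and $n=4$, and three for
$n\geq 6$. For $n=5$ it is three or four.
\end{theorem}

Besides the case $n=5$, one natural question remains open. The
canonical sheaves of the fibres in Theorem \ref{in.2} are nef and big,
but not ample. We do not know whether three singular fibres can occur
if the smooth fibres are required to be canonically polarized.\\

Several ingredients are taken from earlier work. Coverings of $\BP^1$
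with simple ramification were used by Beauville \cite{Bea} to construct
semi-stable families of curves. The blowing up in Theorem \ref{in.2} is
a wonderful model in the sense of De Concini and Procesi \cite{DP}, and
the $K3$ surfaces in Addendum \ref{in.3} are the resolutions of the
classical desmic quartics. For families of curves the positivity of
$K_X+F$ was exploited by Tan, Tu and Zamora \cite{TTZ}. The estimate
for contracted curves in the proof of Lemma \ref{ar.4} is due to Mori
\cite{Mor}.

\section{Arakelov inequalities and the adjoint divisor}\label{ar}
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

Throughout $Y=\BP^1$, so $K_{X/Y}=K_X+2F$ and
$\deg\Omega^1_Y(\log S)=\#S-2$. We will use two known results.

\begin{theorem}[\cite{VZ1}]\label{ar.1}
Assume that $f:X\to\BP^1$ is not isotrivial, and that $F$ is of general
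type or has a minimal model with semi-ample canonical sheaf. Then
$\#S\geq 3$.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{HLZ}}]\label{ar.2}
Let $f:X\to Y$ be a semi-stable family of $n$-folds with
$\deg\Omega^1_Y(\log S)>0$, let $\nu\geq 1$, and let $\sW$ be a
non-zero subsheaf of $f_*\omega_{X/Y}^\nu$. Then
$$
\frac{\deg(\sW)}{\rk(\sW)}\leq
\frac{n\cdot\nu}{2}\cdot\deg\Omega^1_Y(\log S),
$$
and the inequality is strict if $\rk(\sW)\geq 2$.
\end{theorem}

The weak inequality is older, see \cite{VZ1}, \cite{VZ2} and
\cite{LYZ}.

\begin{corollary}\label{ar.3}
Let $f$ be semi-stable with $\#S\geq 3$, and let $a$ be an integer. If
$h^0(X,\nu(K_{X/Y}-aF))\geq 1$ for some $\nu\geq 1$, then
$a\leq\frac{n}{2}(\#S-2)$. If this dimension is at least two, the
inequality is strict.
\end{corollary}

\begin{proof}
Write $f_*\omega_{X/Y}^\nu=\bigoplus\sO_Y(a_i)$. If there is one
section, some $a_i$ is at least $a\nu$. If there are two, then either
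some $a_i$ is larger than $a\nu$, or two of the $a_i$ are equal to
$a\nu$. In each case apply Theorem \ref{ar.2} to the sum of these
factors.
\end{proof}

To apply this with $a=1$ we need sections of multiples of $K_X+F$.

\begin{lemma}\label{ar.4}
Let $X'$ be a $\Q$-factorial terminal projective variety of dimension
$n+1\leq 3$, and let $f':X'\to\BP^1$ be a non-isotrivial fibration with
general fibre $F'$. If $K_{X'}$ is $f'$-nef, then $K_{X'}+F'$ is nef.
\end{lemma}

\begin{proof}
Assume it is not. Since $F'$ is nef, the cone theorem \cite{KM} gives
an extremal ray on which both $K_{X'}$ and $K_{X'}+F'$ are negative.
Let $g:X'\to T$ be its contraction. As $K_{X'}$ is $f'$-nef, no curve
$C$ contracted by $g$ lies in a fibre of $f'$. So the fibres of $g$
have dimension at most one, and since $F'$ is a Cartier divisor,
\begin{equation}\label{eqar.1}
1\leq F'\cdot C<-K_{X'}\cdot C.
\end{equation}

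If $g$ is not birational, take for $C$ a general fibre. It avoids the
finitely many singular points of $X'$, and $K_{X'}\cdot C=-2$. So
$F'\cdot C=1$, and $(g,f'):X'\to T\times\BP^1$ is birational. Then $f'$
is isotrivial, contrary to the assumption.

If $g$ is birational, let $C$ be an irreducible contracted curve. One
has $R^1g_*\sO_{X'}=0$ by Kawamata--Viehweg vanishing, and
$R^1g_*\omega_{X'}=0$ by Grauert--Riemenschneider vanishing, as $X'$
has rational singularities. Since $R^2g_*$ is zero on coherent sheaves,
$R^1g_*$ vanishes on all quotients of these two sheaves. Hence
$C\cong\BP^1$, and the invertible sheaf
$$
\sM=(\omega_{X'}\otimes\sO_C)/{\rm torsion}
$$
has degree at least $-1$. If $mK_{X'}$ is Cartier, the natural map
$\sM^m\to\sO_{X'}(mK_{X'})|_C$ is an isomorphism at the general point
of $C$. So $K_{X'}\cdot C\geq-1$, contradicting (\ref{eqar.1}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{in.4}]
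Since $n\leq 2$ and $\kappa(F)\geq 0$, Theorem \ref{ar.1} gives
$\#S\geq 3$, and $f$ has a relative minimal model $f':X'\to\BP^1$. By
Lemma \ref{ar.4} the divisor $K_{X'}+F'$ is nef. For a general fibre
$F'$ the pair $(X',F')$ is log canonical. By the log abundance theorem
in dimension at most three \cite{KMM}, the nef divisor $K_{X'}+F'$ is
semi-ample.

Its restriction to $F'$ is $K_{F'}$. So a suitable multiple of
$K_{X'}+F'$ has a non-zero section, and it has two independent sections
if $\kappa(F)>0$. As $X'$ is terminal and $F'$ is pulled back from the
base, these are sections of the same multiple of $K_X+F=K_{X/Y}-F$.
Corollary \ref{ar.3} gives $1\leq\frac{n}{2}(\#S-2)$, with strict
inequality if $\kappa(F)>0$.
\end{proof}

\begin{remark}\label{ar.5}
We recall some standard facts. The pullback of a semi-stable family to
a finite covering of the base, and the fibre product of two semi-stable
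families, have Gorenstein toroidal singularities, hence canonical ones.
If the components of the original fibres are smooth, both have
projective resolutions which are again semi-stable and which leave the
smooth fibres unchanged \cite{Har}.

In particular $f_*\omega_{X/Y}$ commutes with finite base change. It is
also a birational invariant of the family, and it is trivial for a
product. So a semi-stable family is not isotrivial if $f_*\omega_{X/Y}$
contains an invertible sheaf of positive degree.
\end{remark}

\section{The cross ratio map}\label{cr}

In this section we prove Theorem \ref{in.2} and Addendum \ref{in.3}.

\begin{setup}\label{cr.1}
The map $\varphi:\BP^1\to\BP^1$ is the quotient by the four-group
$\Gamma=\{w\mapsto\pm w^{\pm1}\}$. Its branch locus is
$B=\{2,-2,\infty\}$, and over each $b\in B$ there are two points, both
simply ramified.

Let $Z=(\BP^1)^4$ and $p_i=\varphi(w_i)$. For $i\neq j$ let
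$\Delta_{ij}$ be the bihomogeneous form of bidegree $(4,4)$ obtained
from $p_i-p_j$. Its zero divisor is the sum of the four graphs
$$
H_{ij}^\gamma=\{w_j=\gamma w_i\},\qquad\gamma\in\Gamma.
$$
This gives $24$ smooth divisors in $Z$, which we call hyperplanes. The
sections
$$
s_0=\Delta_{12}\Delta_{34},\qquad s_1=\Delta_{14}\Delta_{23},\qquad
s_\infty=\Delta_{13}\Delta_{24}
$$
of $\sO_Z(4,4,4,4)$ satisfy $s_0+s_1=s_\infty$, and the function
(\ref{eqin.1}) is $t=s_0/s_\infty$. The zero divisor of each
$s_\lambda$ is a reduced sum of eight hyperplanes.
\end{setup}

Fix a point of $Z$. For each value $b$ taken by the $p_i$ at this
point, choose a projective coordinate on the target of $\varphi$ which
vanishes at $b$. If $p_i=b$ at the given point, take as local
coordinate $z_i$ on the $i$-th factor the pullback of this coordinate
for $b\notin B$, and its square root for $b\in B$. Up to a unit one
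then has
$$
\Delta_{ij}=\left\{\begin{array}{ll}
1&\mbox{if }p_i\neq p_j\mbox{ at the point},\\
z_i-z_j&\mbox{if }p_i=p_j\notin B\mbox{ at the point},\\
(z_i-z_j)(z_i+z_j)&\mbox{if }p_i=p_j\in B\mbox{ at the point}.
\end{array}\right.
$$
So in the coordinates $z_i$ the hyperplanes form a linear arrangement,
a product of reflection arrangements of types $A$ and $D$.

An intersection of hyperplanes of a linear arrangement is called
irreducible if the arrangement of the hyperplanes containing it is not
a product. Note that $D_2=A_1\times A_1$ is reducible. The irreducible
intersections of codimension at least two are the germs of the
following closed submanifolds $G$ of $Z$, which we call centres.
$$
\begin{array}{c|l|c|c|c}
\mbox{type}&\mbox{description}&\dim G&m_G&k_G\\ \hline
D_4&\mbox{a point with }p_1=p_2=p_3=p_4\in B&0&4&3\\
A_3&w_j=\gamma_jw_1\mbox{ for }j=2,3,4&1&2&2\\
D_3&w_i,w_j,w_k\mbox{ constant, with }p_i=p_j=p_k\in B&1&2&2\\
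A_2&w_j=\gamma w_i\mbox{ and }w_k=\gamma'w_i&2&1&1
\end{array}
$$
Here $k_G={\rm codim}(G)-1$, and $m_G$ is the number of components of
the zero divisor of $s_\lambda$ which contain $G$. This number is the
same for $\lambda=0,1,\infty$, because each $s_\lambda$ involves
exactly one pair out of any three indices. There are $3\cdot 2^4=48$
centres of type $D_4$.

Let
$$
\pi:X\longrightarrow X_2\longrightarrow X_1\longrightarrow Z
$$
be obtained by blowing up first the points, then the strict transforms
of the curves, and finally those of the surfaces in this list. Locally
over $Z$ this is the wonderful model of a linear arrangement for the
building set of its irreducible intersections. By \cite{DP} it has the
following properties.
\begin{enumerate}
\item[i.] At each step the submanifolds to be blown up are smooth and
disjoint. So $X$ is a projective manifold.
\item[ii.] The exceptional divisors $E_G$ and the strict transforms of
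the hyperplanes are smooth and form a normal crossing divisor.
\item[iii.] If the intersection of two hyperplanes is a centre, their
strict transforms are disjoint.
\end{enumerate}
No submanifold blown up at some step is contained in an earlier
exceptional divisor. So each $E_G$ is the total transform of the
divisor created by blowing up $G$. Writing $F_\lambda$ for the strict
transform of the zero divisor of $s_\lambda$, we have
\begin{equation}\label{eqcr.1}
{\rm div}(\pi^*s_\lambda)=F_\lambda+\sum_Gm_GE_G
\qquad\mbox{and}\qquad K_X=\pi^*K_Z+\sum_Gk_GE_G.
\end{equation}

\begin{claim}\label{cr.2}
The function $t$ defines a morphism $f:X\to\BP^1$ with connected
fibres. Its fibres over $0$, $1$ and $\infty$ are the reduced normal
crossing divisors $F_0$, $F_1$ and $F_\infty$.
\end{claim}

\begin{proof}
For $\lambda\neq\mu$, a component of the zero divisor of $s_\lambda$
and one of $s_\mu$ are of the form $H_{ij}^\gamma$ and
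$H_{ik}^{\gamma'}$, with $i,j,k$ distinct. Their intersection is a
centre of type $A_2$. By iii) the divisors $F_\lambda$ are pairwise
disjoint. By (\ref{eqcr.1}) they are three members of a pencil without
base points, and by ii) they are reduced normal crossing divisors.

The surface $H_{12}^\gamma\cap H_{34}^{\gamma'}$ is not contained in a
centre, for any $\gamma$ and $\gamma'$. So $F_0$ is connected. As it is
also reduced, all fibres of $f$ are connected.
\end{proof}

\begin{claim}\label{cr.3}
$f$ is smooth over $\BP^1\setminus\{0,1,\infty\}$.
\end{claim}

\begin{proof}
Let $x$ be a point with $f(x)\notin\{0,1,\infty\}$. So $x$ does not lie
on the strict transform of any hyperplane. It suffices to find a
submanifold through $x$ on which the differential of $f$ at $x$ is not
zero. There are four cases.

\smallskip
1. \emph{The point $x$ lies on $E_G$ with $G$ of type $A_2$.} Let
$\ell\cong\BP^1$ be the fibre of $X\to X_2$ through $x$. Since $m_G=1$,
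formula (\ref{eqcr.1}) gives $F_\lambda\cdot\ell=1$. So $f|_\ell$ is an
isomorphism.

\smallskip
2. \emph{The point $x$ is not as in 1, and lies on $E_G$ with $G$ a
curve.} Near $x$ we have $X=X_2$. Let $\Pi\cong\BP^2$ be the fibre of
$X_2\to X_1$ through $x$. A hyperplane not containing $G$ meets $G$
only in points of type $D_4$. It does so transversally, so it is
separated from $G$ on $X_1$. In the linear coordinates $z_i$ one sees
that the six hyperplanes containing $G$ cut out the same six lines on
every such fibre $\Pi$. For both types $A_3$ and $D_3$ these are the
lines joining four points in general position, and the three sections
$s_\lambda$ correspond to the three pairs of opposite lines.

So $f|_\Pi$ is given by the pencil of conics through these four points,
and its only singular members lie over $0$, $1$ and $\infty$. The point
$x$ lies on a smooth member, and it is not a base point. Hence it is
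not critical for $f|_\Pi$.

\smallskip
3. \emph{The point $x$ is not as in 1 or 2, and lies on $E_G$ with $G$
a point.} Near $x$ the divisor $E_G$ is $\BP^3$ with homogeneous
coordinates $z_1,\ldots,z_4$, and $f$ is the cross ratio of
$z_1^2,\ldots,z_4^2$. These four numbers are distinct at $x$, so at
least three of the $z_i$ are non-zero. Normalize one of them to be $1$.
The derivative of $f$ with respect to another one is not zero, since
the cross ratio is a M\"obius transformation in each of its arguments.

\smallskip
4. \emph{The point $x$ lies on no exceptional divisor.} Then
$p_1,\ldots,p_4$ are distinct at $x$. Since $\#B=3$, one of them, say
$p_i$, is not in $B$. So $\varphi$ is unramified at $w_i$, and the
derivative of $f$ with respect to $w_i$ is not zero.
\end{proof}

It remains to compute the canonical sheaf of the fibres. The table
shows that $k_G=m_G$, except for the type $D_4$. So (\ref{eqcr.1})
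gives
\begin{equation}\label{eqcr.2}
D:=K_X+F=\pi^*\sO_Z(2,2,2,2)-\sum_{G\ {\rm of\ type}\ D_4}E_G.
\end{equation}

\begin{claim}\label{cr.4}
$\sO_X(D)$ is generated by global sections, and
$$
h^0(X,D)=36,\qquad D^4=336,\qquad D^3\cdot F=576.
$$
\end{claim}

\begin{proof}
For $b\in B$ let $q_b$ be a binary quadratic form vanishing at the two
points of $\varphi^{-1}(b)$. The three $q_b$ are a basis of
$H^0(\BP^1,\sO(2))$, and $\Gamma$ acts on them by three different
characters. So the $81$ products
$$
q_\beta=q_{\beta(1)}(w_1)\cdots q_{\beta(4)}(w_4),\qquad
\beta:\{1,2,3,4\}\to B,
$$
are a basis of $H^0(Z,\sO(2,2,2,2))$ and belong to different characters
of $\Gamma^4$. The subspace of sections vanishing at the $48$ points is
$\Gamma^4$-invariant. Hence it is spanned by the $q_\beta$ it contains,
that is by those with $\beta$ surjective. There are $36$ of them.

We show that they generate the ideal of the $48$ points. Take first any
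other point of $Z$. For each $b\in B$ there is an index $i$ with
$p_i\neq b$, and each index has this property for at least two values
of $b$. By Hall's marriage theorem there are distinct indices $i_b$,
for $b\in B$, with $p_{i_b}\neq b$. Put $\beta(i_b)=b$, and give
$\beta$ at the remaining index $i$ any value different from $p_i$. Then
$\beta$ is surjective and $q_\beta$ does not vanish at the point.

At a point with $p_1=\cdots=p_4=b$, choose a surjective $\beta$ with
$\beta^{-1}(b)=\{i\}$. Then $q_\beta$ is a unit times $z_i$. So the
$q_\beta$ generate the maximal ideal there.

Finally $D$ is pulled back from $X_1$, where $E_G^4=-1$ for each of the
$48$ points. The class $(1,1,1,1)$ on $Z$ has self-intersection $24$.
The projection formula gives
$$
D^4=2^4\cdot 24-48=336,\qquad
D^3\cdot F=2^3\cdot 4\cdot 24-4\cdot 48=576.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{in.2}]
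By Claims \ref{cr.2} and \ref{cr.3} the family $f$ is semi-stable with
$S=\{0,1,\infty\}$. For a smooth fibre $K_F=D|_F$, so by Claim
\ref{cr.4} its canonical sheaf is globally generated and $K_F^3=576$.

As $X$ is rational, $H^0(X,K_X)=H^1(X,K_X)=0$. The exact sequence
$$
0\longrightarrow\sO_X(K_X)\longrightarrow\sO_X(D)
\longrightarrow\omega_F\longrightarrow 0
$$
gives $p_g(F)=36$. The sheaf $f_*\sO_X(D)$ has rank $36$ and $36$
independent sections, whereas its twist $f_*\omega_X$ by $\sO(-1)$ has
none. So it is trivial, and $f_*\omega_{X/Y}=\sO_Y(1)^{\oplus 36}$. By
Remark \ref{ar.5} the family is not isotrivial.
\end{proof}

\begin{proof}[Proof of Addendum \ref{in.3}]
Let $G$ be a point of type $D_4$ and $E=E_G=\pi^{-1}(G)$, a blowing up
of $\BP^3$. By ii) each $F_\lambda\cap E$ is a reduced normal crossing
divisor. It is the strict transform of a tetrahedron, and it is
connected. For $x\in E$ the submanifolds used in the cases 1--3 of
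Claim \ref{cr.3} lie in $E$. So $f|_E$ is smooth over the complement of
$\{0,1,\infty\}$.

By (\ref{eqcr.2}) the divisor $K_E+F|_E=(D+E)|_E$ is trivial. So the
smooth fibres of $f|_E$ have a trivial canonical sheaf. Their ideal
sheaf in $E$ is $\omega_E$, and $H^1(E,\sO_E)=H^2(E,\omega_E)=0$, hence
they are regular. So they are $K3$ surfaces. The direct image of
$\omega_{E/Y}$ is $\sO_Y(1)$, and the family is not isotrivial.
\end{proof}

\section{Coverings of the four-pointed line}\label{co}

The examples for $n\leq 2$ are built from abelian coverings of a line
with four marked points.

\begin{setup}\label{co.1}
Let $u$ be a coordinate on $Y=\BP^1$ and let $m\geq 2$. Let $P\to Y$ be
the stable model of the line with coordinate $x$ and marked points $0$,
$1$, $u^m$ and $\infty$. It is the pullback of the universal curve over
$\overline{M}_{0,4}$ under a map of degree $m$. The marked points give
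disjoint sections $\sigma_0$, $\sigma_1$, $\sigma_u$ and
$\sigma_\infty$.

The singular fibres lie over $0$, $\infty$ and the $m$-th roots of
unity. Each of them consists of two lines, and each line meets two of
the sections. Put
$$
\rho=\frac{x-u^m}{x-1}.
$$
The horizontal parts of the divisors of $x$ and $\rho$ are
$\sigma_0-\sigma_\infty$ and $\sigma_u-\sigma_1$. Their vertical parts
are as follows.
\begin{enumerate}
\item[a.] Over the roots of unity $P$ is smooth, and $x$ and $\rho$
have order zero along both lines.
\item[b.] Over $0$ the orders of $(x,\rho)$ along the two lines are
$(0,0)$ and $(m,m)$. At the node $P$ is given by $x\xi=u^m$, and $\rho$
is a unit times $x$.
\item[c.] Over $\infty$ the orders are $(0,-m)$ and $(-m,0)$. At the
node $P$ is given by $\eta\xi=u^{-m}$ with $\eta=x^{-1}$, and $\rho$ is
a unit times $\xi^{-1}$.
\end{enumerate}
\end{setup}

We start with a family of curves. The first example with five singular
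fibres is due to Xiao and has genus two, see \cite{Tan}. For Theorem
\ref{in.5} we need one for which $K_X+F$ is big.

\begin{example}\label{co.2}
Take $m=3$, and let $C$ be the normalization of $P$ in the field
obtained by adjoining cube roots of $x$ and $\rho$. All vertical orders
are divisible by $3$. So away from the nodes over $0$ and $\infty$ the
covering $C\to P$ is locally \'etale, or given by the cube root of an
equation of one of the sections. Over the node in b) it consists of
three copies of
$$
(\alpha,\beta)\longmapsto(x,\xi,u)=(\alpha^3,\beta^3,\alpha\beta),
$$
and the same holds over the node in c). Hence $C\to Y$ is a semi-stable
family of curves of genus four with five singular fibres, whose
components are smooth.

The divisor $K_{C/Y}$ is the pullback of
$K_{P/Y}+\frac{2}{3}\sum\sigma_i$, so it is relatively ample. On the
universal curve over $\overline{M}_{0,4}$ the relative canonical
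divisor has self-intersection $-3$ and degree $1$ on each section, and
$\sigma_i^2=-1$. Therefore
$$
K_{C/Y}^2=9\cdot 3\cdot\Big(-3+\frac{16}{3}-\frac{16}{9}\Big)=15.
$$
In particular the family is not isotrivial. By Lemma \ref{ar.4} the
divisor $K_C+F$ is nef. It is big, since $(K_C+F)^2=15-12=3$.
\end{example}

For $m=2$ we will obtain curves of genus three with four degenerations.
By Tan's theorem they cannot form a semi-stable family over $\BP^1$.
They do so over two affine charts, and the obstruction to gluing is an
involution. We get rid of it by passing to a quotient of the square.

\begin{proposition}\label{co.3}
There is a non-isotrivial semi-stable family over $\BP^1$ with
$S=\{0,1,-1,\infty\}$ whose smooth fibres are minimal surfaces of
general type, with $K^2=16$.
\end{proposition}

\begin{proof}
Take $m=2$, and let $\tilde P\to P$ be the blowing up of the
$A_1$-singularity over $\infty$. Put
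$$
Y_1=Y\setminus\{\infty\},\quad R_1=x\rho,\qquad
Y_2=Y\setminus\{0\},\quad R_2=u^{-2}x\rho.
$$
Let $C_i\to Y_i$ be the normalization of $\tilde P|_{Y_i}$ in the
extension $y^4=R_i$, and let $\iota$ be the involution $y\mapsto-y$.
The general fibre has genus three.

\begin{claim}\label{co.4}
$C_i\to Y_i$ is semi-stable, with singular fibres over the points of
$\{0,1,-1,\infty\}\cap Y_i$. The fixed locus of $\iota$ consists of
four disjoint sections and, for $i=1$, of the two nodes over $0$. At
these nodes there are coordinates $\alpha,\beta$ with $u=\alpha\beta$
on which $\iota$ acts by $-1$. The two branches at any node lie on
different components, and these are not interchanged by $\iota$.
\end{claim}

\begin{proof}
By Set-up \ref{co.1} the vertical orders of $R_i$ over $Y_i$ are zero,
except for the order $4$ along one line over $0$. Moreover $R_2$ is a
unit at the node over $\infty$. So away from the node over $0$ the
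covering is \'etale, or given by the fourth root of an equation of a
section.

At the node over $0$ one has $x\xi=u^2$, and $R_1$ is a unit times
$x^2$. So the normalization has two branches $y^2=\pm x\cdot{\rm unit}$.
Each of them is the double covering
$(x,\xi,u)=(\alpha^2,\beta^2,\alpha\beta)$, with covering involution
$\iota$.

The two branches at a node lie over different components of a fibre of
$\tilde P$. At least one of these meets the sections, where the
covering is totally ramified. Its preimage is therefore irreducible and
stable under $\iota$.
\end{proof}

Let $V_i$ be the quotient of $C_i\times_{Y_i}C_i$ by $(\iota,\iota)$.
Its function field is generated over $\C(u,x_1,x_2)$ by $y_1^2$,
$y_1y_2$ and $y_2^2$. Passing from $R_1$ to $R_2$ divides these three
functions by $u$, so the field does not depend on $i$. Hence $V_1$ and
$V_2$ glue to a projective threefold $V\to Y$, the normalization of
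$\tilde P\times_Y\tilde P$ in this field.

The singular points of $V$ are the images of the following pairs of
points of $C_i$. We resolve them one kind after the other.

\smallskip
1. \emph{Both points lie on fixed sections.} In suitable local
coordinates the action is $(u,z_1,z_2)\mapsto(u,-z_1,-z_2)$. We blow up
these $16$ curves of $A_1$-singularities. The result is smooth over $Y$
along the exceptional divisors.

\smallskip
2. \emph{One point is a fixed node, the other one lies on a fixed
section.} The action is $-1$ on coordinates $(\alpha,\beta,z)$ with
$u=\alpha\beta$. We blow up the singular point. The result is covered
by smooth charts with coordinates
$(\alpha^2,\frac{\beta}{\alpha},\frac{z}{\alpha})$,
$(\beta^2,\frac{\alpha}{\beta},\frac{z}{\beta})$ and
$(z^2,\frac{\alpha}{z},\frac{\beta}{z})$. In each of them $u$ is a
product of distinct coordinates.

\smallskip
3. \emph{Both points are fixed nodes.} Here $V$ is the quotient by $-1$
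of the cone $\alpha\beta=\alpha'\beta'$, and $u=\alpha\beta$. Blowing
up the vertex gives the total space of $\sO(-2,-2)$ over
$\BP^1\times\BP^1$. Write
$$
(\alpha,\beta,\alpha',\beta')=
e\cdot(a_0b_0,\,a_1b_1,\,a_0b_1,\,a_1b_0).
$$
Then $e^2$ is a fibre coordinate on this total space, and
$u=e^2\cdot a_0a_1b_0b_1$ defines a reduced normal crossing divisor.

\smallskip
4. \emph{Both points are nodes, not over $0$.} The action is free, and
$V$ has an ordinary double point $u=\alpha\beta=\alpha'\beta'$. By
Claim \ref{co.4} the four branches of the fibre lie on four different
components. We blow up the components of the singular fibres one after
the other. This changes nothing where the threefold is smooth. At a
double point the first such blowing up through it has a centre of the
form $\alpha=\alpha'=0$ and is a small resolution. In the chart
$\alpha'=\alpha s$ one has $u=\alpha s\beta'$, and the other chart is
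similar.

\smallskip
We have obtained a projective semi-stable family with
$S=\{0,1,-1,\infty\}$. Its smooth fibres are the minimal resolutions of
the surfaces $(C_u\times C_u)/(\iota,\iota)$, where $C_u$ is the curve
$y^4=x\rho$. These surfaces have $16$ nodes and an ample canonical
sheaf with self-intersection $\frac{1}{2}\cdot 32=16$. So the fibres
are minimal of general type.

Their Albanese variety is isogenous to the square of $C_u/\iota$. This
is the elliptic curve branched over $0$, $1$, $u^2$ and $\infty$, whose
$j$-invariant is not constant. So the family is not isotrivial.
\end{proof}

\section{The proof of Theorems \ref{in.1} and \ref{in.5}}\label{pr}

\begin{proof}[Proof of Theorem \ref{in.1}]
The lower bound is Proposition \ref{in.4} for $n\leq 2$ and Theorem
\ref{ar.1} for $n\geq 3$. It is attained by Example \ref{co.2} for
$n=1$, by Proposition \ref{co.3} for $n=2$, and by Theorem \ref{in.2}
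for $n=3$.

For $n>3$ multiply the family of Theorem \ref{in.2} with $n-3$ fixed
curves of genus two. The result is semi-stable with three singular
fibres, and its smooth fibres are of general type with a globally
generated canonical sheaf. The direct image of its relative canonical
sheaf is a sum of copies of $\sO_Y(1)$. By Remark \ref{ar.5} it is not
isotrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{in.5}]
If $X$ is of general type, so is $F$, and $\#S\geq 3$ by Theorem
\ref{ar.1}. Corollary \ref{ar.3} with $a=2$ gives the bound
$\#S>2+\frac{4}{n}$.

For the examples we use Remark \ref{ar.5}. Let $h:M\to Y$ be one of the
families in Example \ref{co.2} or in Theorem \ref{in.2}, and let $r$ be
its relative dimension. In both cases $D=K_M+F$ is nef and big,
$D^r\cdot F>0$, and $h_*\omega_{M/Y}$ contains an invertible sheaf of
positive degree. The last property is inherited by pullbacks, by fibre
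products and by products with a fixed curve of genus two. So none of
the families below is isotrivial.

Since $K_{M/Y}=D+F$, the canonical divisor of $M\times_YM$ is
$\pr_1^*D+\pr_2^*D$. It is nef, and its top self-intersection is
$$
2\cdot\binom{2r+1}{r}\cdot D^{r+1}\cdot(D^r\cdot F)>0.
$$
As $M\times_YM$ has canonical singularities, its semi-stable resolution
is of general type. For $r=1$ this is a family of surfaces with five
singular fibres. For $r=3$ it is a family of sixfolds with three
singular fibres.

Next take $r=3$ and pull $M$ back along the double covering $Y'\to Y$
branched over $0$ and $\infty$. The pullback of $F$ is linearly
equivalent to twice a fibre over $Y'$. So the canonical divisor of
$M\times_YY'$ is the pullback of $D$, and a semi-stable resolution is
again of general type. This is a family of threefolds with four
singular fibres.

Products of the last two families with fixed curves of genus two give
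four singular fibres for $n=4$ and $n=5$, and three for all $n\geq 7$.
\end{proof}

\begin{remark}\label{pr.1}
Multiplying the families of Addendum \ref{in.3} and Theorem \ref{in.2}
with fixed curves of genus one or two, one obtains three singular
fibres in each dimension $n\geq 3$ and for each Kodaira dimension
$0\leq\kappa(F)\leq n$, with the possible exception of
$(n,\kappa(F))=(3,2)$.
\end{remark}

\end{document}
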